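\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[hmargin=2.2cm,vmargin=2cm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}

\begin{document}
\title{Circular flows in signed graphs beyond the spanning tree bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By recent theorems of Jafari and Naserasr, a $k$-edge-connected signed graph has circular flow index at most $\frac{2\rho}{\rho-1}$ with $\rho=\frac k2$, the number of spanning trees that it is guaranteed to pack. Jaeger's circular flow conjecture, which is false, asked for slightly more. We show that for large $k$ considerably more is true under almost the same connectivity. Suppose that every cut with fewer than $(1+\eta)k$ edges isolates a vertex of odd positive degree, and that these vertices span no cycle of length at most $6$. Then one may take $\rho=\frac k2+\varepsilon_0\eta\sqrt k$, where $\varepsilon_0>0$ is an absolute constant and $k^{-1/3}\le\eta\le10^{-3}$. No regularity or expansion is assumed, and for fixed $\eta$ the order $\sqrt k$ is best possible. In particular, for large $p$, a $(4p+1)$-regular graph of girth at least $7$ admits a modulo $(2p+1)$-orientation if its nontrivial cuts have at least $4p+3p^{2/3}$ edges. This proves Jaeger's conjecture for vertex-transitive graphs of girth at least $7$ when $p$ is large.
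\end{abstract}

\section{Introduction}

Nowhere-zero flows go back to W.T. Tutte \cite{T54}, and their circular refinement to L.A. Goddyn, M. Tarsi and C.-Q. Zhang \cite{GTZ98}. J. Li, R. Naserasr, Z. Wang and X. Zhu \cite{LNWZ} extended the latter to mono-directed signed graphs. A \emph{signed graph} $(G,\sigma)$ is a graph with a sign $\sigma(e)\in\{+,-\}$ on each edge. Our graphs are finite and loopless, and parallel edges form a cycle of length $2$.

\begin{definition}
A \emph{circular $r$-flow} in $(G,\sigma)$ is a real flow $f$ on an orientation of $G$ with $|f(e)|\in[1,r-1]$ on positive edges and $|f(e)|\in[0,\frac r2-1]\cup[\frac r2+1,r)$ on negative edges. The \emph{circular flow index} $\Phi_c(G,\sigma)$ is the infimum of those $r\ge2$ for which such a flow exists.
\end{definition}

When all edges are positive this is the usual circular flow index of $G$. F. Jaeger \cite{J88} conjectured that every $4p$-edge-connected graph has a circular $(2+\frac1p)$-flow. Equivalently, it has a \emph{modulo $(2p+1)$-orientation}, in which in-degree and out-degree are congruent modulo $2p+1$ at each vertex. The case $p=1$ is Tutte's $3$-flow conjecture. Edge-connectivity $6p$ was shown to suffice in \cite{LTWZ13}, and signed analogues were given in \cite{LNWZ}. The conjecture was disproved in \cite{HLWZ18}, by $(4p+1)$-edge-connected graphs when $p\ge5$.

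Building on a method of Alon, Buci\'c and Davies, A. Jafari \cite{Ja1} recently proved that edge-connectivity $4p+2$ suffices. R. Naserasr \cite{N26} extended this to signed graphs. In particular, if $G$ is $k$-edge-connected and $k\ge3$, then
\begin{equation}\label{eq:tree}
\Phi_c(G,\sigma)<\frac{2\rho}{\rho-1}\qquad\text{for }\rho=\frac k2 .
\end{equation}
These proofs rest on a fractional packing of $\rho$ spanning trees. A large $(4p+1)$-regular graph has too few edges to pack $2p+1$ of them, so the central case of Jaeger's conjecture is out of their reach. The positive results that we know for this case, for general $p$, concern random regular graphs and strong expanders \cite{AP11,Ja2}.

We prove that vertices whose degree is too small for the tree packing do no harm, provided that they span no short cycle. The other cuts need to exceed $k$ only by a term of lower order. Call a vertex $v$ \emph{odd} if the number $d^+(v)$ of positive edges at $v$ is odd. A cut \emph{isolates} $v$ if one of its sides is $\{v\}$, and is \emph{nontrivial} if it isolates no vertex.

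\begin{theorem}\label{thm:main}
There are constants $\varepsilon_0>0$ and $k_0$ such that the following holds for $k\ge k_0$ and $k^{-1/3}\le\eta\le10^{-3}$. Let $(G,\sigma)$ be a $k$-edge-connected signed graph, and let $L$ be the set of vertices of degree less than $(1+\eta)k$. Assume that
\begin{enumerate}[label=(\roman*)]
\item every cut with fewer than $(1+\eta)k$ edges isolates an odd vertex;
\item $G[L]$ has girth at least $7$.
\end{enumerate}
Then $\Phi_c(G,\sigma)\le\dfrac{2\rho}{\rho-1}$ for $\rho=\dfrac k2+\varepsilon_0\eta\sqrt k$.
\end{theorem}

\begin{corollary}\label{cor:jaeger}
Let $p$ be sufficiently large and let $G$ be a $4p$-edge-connected graph of girth at least $7$. If every cut with fewer than $4p+3p^{2/3}$ edges isolates a vertex of odd degree, then $G$ admits a modulo $(2p+1)$-orientation.
\end{corollary}

Here $4p+3p^{2/3}$ cannot be replaced by $4p+1$. The constant $k_0$ is very large, so the theorem says nothing about Tutte's conjectures. Nor does it settle the planar case of Jaeger's conjecture.

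The proof divides $G$ into two parts. One part is treated by Jafari's theorem, in a form derived in Section~\ref{sec:basic}. On the other part we build an approximate flow from random signs that tend to differ on adjacent vertices. This is the source of the term $\sqrt k$, as in Shearer's bound on cuts of triangle-free graphs \cite{S92}. The errors are absorbed by dense subgraphs, which are studied in Section~\ref{sec:cores}. In Section~\ref{sec:main} we choose the division so that the two constructions fit together. Section~\ref{sec:app} contains applications and examples.

\medskip
For disjoint vertex sets $X,Y$, we write $e(X,Y)$ for the number of edges between them and $e[X]$ for the number of edges inside $X$. For an edge weighting $c$, the corresponding total weights are $c(X,Y)$ and $c[X]$, and $c(v)$ is the total weight at the vertex $v$. For a function $b$ on vertices, $b(X)=\sum_{v\in X}b(v)$. An \emph{assignment} $f$ gives each edge $vw$ real values $f(vw)=-f(wv)$, and $\partial f(v)$ is the sum of the values leaving $v$. Throughout, $k$ is sufficiently large, the constants in $O(\cdot)$ and $\Omega(\cdot)$ are absolute, and
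\[
\gamma=\frac1{100\sqrt k},\qquad D=k^{1/3},\qquad \tau=k^{-3/5},\qquad \kappa=k^{-2/5}.
\]
For the Chernoff--Hoeffding inequalities and the Local Lemma we refer to \cite{AS}.

\section{Assignments with prescribed boundary}\label{sec:basic}

\begin{lemma}\label{lem:equiv}
Let $\rho>1$ be rational. If $(G,\sigma)$ has an assignment $f$ with $|f|\le1$ and $\partial f(v)\equiv\rho\,d^+(v)\pmod{2\rho}$ for all $v$, then $\Phi_c(G,\sigma)\le\frac{2\rho}{\rho-1}$.
\end{lemma}

\begin{proof}
Fix an orientation, add $\rho$ on every positive edge, reduce modulo $2\rho$, and divide by $\rho-1$. The result is a circular modulo $r$-flow for $r=\frac{2\rho}{\rho-1}$. It lifts to a circular $r$-flow by \cite[Theorem~3.5]{LNWZ}.
\end{proof}

The next statement is Jafari's theorem, in the weighted form of \cite[Section~3]{N26}, combined with the fractional tree packing theorem of Nash-Williams and Tutte.

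\begin{theorem}[\cite{Ja1,N26}]\label{thm:J}
Let $N$ be a graph with capacities $c\ge0$, and let $\rho>0$. Assume that for every partition of $V(N)$, into $m$ parts say, the edges between the parts have total capacity at least $\rho(m-1)$. Then for every $\beta:V(N)\to\R$ whose sum is $0$ modulo $2\rho$ there is an assignment $f$ with $|f|\le c$ and $\partial f\equiv\beta\pmod{2\rho}$.
\end{theorem}

We need a version in which some vertices only pass flow on, and some have too small a degree.

\begin{lemma}\label{lem:steiner}
Let $N$ be a graph with capacities $c$, and let $\emptyset\ne R_0\subseteq R\subseteq V(N)$. Let $\varphi$ be an assignment that is positive along no directed cycle, with $|\varphi|\le c$ and with $\partial\varphi=0$ outside $R$. Put $c'=c-|\varphi|$ and assume that
\begin{enumerate}[label=(\alph*)]
\item $c(w)-\partial\varphi(w)\ge2\rho$ for all $w\in R\setminus R_0$;
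\item $c'(S,S^c)\ge2\rho$ whenever both $S$ and $S^c$ meet $R_0$;
\item $c'(S,S^c)\ge\min\{2\rho,c'(w)\}$ whenever $S\cap R_0=\emptyset$ and $w\in S\cap R$.
\end{enumerate}
Then for every $\beta:R\to\R$ whose sum is $0$ modulo $2\rho$ there is an assignment $f$ with $|f|\le c$, with $\partial f\equiv\beta\pmod{2\rho}$ on $R$, and with $\partial f=0$ outside $R$.
\end{lemma}

\begin{proof}
An \emph{$R$-path} is a path that meets $R$ exactly in its two ends. By Lov\'asz's splitting theorem \cite{L76}, the edges at a vertex of an Eulerian graph can be split off without changing the local edge-connectivities between the other vertices. Hence there is a family of weighted $R$-paths, respecting $c'$, such that replacing each path by an edge gives a weighted graph $N'$ on $R$ with the same local connectivities as $(N,c')$. For rational capacities this follows by multiplying by an even common denominator, and in general by compactness.

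Decompose $\varphi$ into weighted directed $R$-paths, and add these to $N'$ as arcs. It suffices to show that the resulting graph, with directions ignored, satisfies the hypothesis of Theorem~\ref{thm:J}, since flow can then be sent along the paths.

Consider a partition of $R$. Credit each part $S$ with half the weight of its cut in $N'$ and with the full weight of the arcs entering it. If $S$ meets $R_0$ but does not contain it, then $S$ receives at least $\rho$ by (b). If $S\cap R_0=\emptyset$, let $w$ be the first vertex of $S$ in a topological order for $\varphi$. All arcs entering $w$ come from outside $S$; let $i$ be their total weight. By (b) and (c), the cut of $S$ in $N'$ has weight at least $\min\{2\rho,c'(w)\}$. Since $i+\frac12c'(w)=\frac12(c(w)-\partial\varphi(w))\ge\rho$, this part also receives at least $\rho$. So all parts but at most one receive at least $\rho$, as required.
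\end{proof}

\section{Cores}\label{sec:cores}

In this section $G_0$ is a graph of girth at least $7$ and maximum degree at most $1.001k$, and $e_0$ counts its edges. We assume $\frac k2\le\rho\le\frac k2+\sqrt k$.

\begin{observation}\label{obs:moore}
In a graph of girth at least $7$, every nonempty set $X$ satisfies $e[X]\le2|X|^{4/3}$. If $e[X]\ge k|X|/4$, then $|X|\ge k^3/100$.
\end{observation}

Indeed, $X$ contains a subgraph of minimum degree at least $\delta=e[X]/|X|$, in which a ball of radius $3$ has at least $(\delta-1)^3$ vertices.

\begin{definition}
A nonempty set $H\subseteq V(G_0)$ is a \emph{core} if
\begin{enumerate}[label=(C\arabic*)]
\item every $A\subseteq H$ meets at least $0.495k|A|$ edges of $G_0[H]$;
\item $e_0(A,H\setminus A)\ge\frac k{10}|A|^{4/5}$ for every $A\subseteq H$ with $|A|\le|H|/2$.
\end{enumerate}
\end{definition}

A core induces a connected subgraph with at least $k^3/100$ vertices.

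\begin{lemma}\label{lem:coreexists}
Every nonempty set $X$ with $e_0[X]\ge0.496k|X|$ contains a core.
\end{lemma}

\begin{proof}
Suppose not, and start with the single part $X$. If a part $P$ violates (C1) for a set $A$, discard $A$. Otherwise it violates (C2) for some $A$, and we split it into $A$ and $P\setminus A$. Eventually every vertex is discarded.

Discarding loses at most $0.495k|X|$ edges in total. In a split we have $e_0[A]\ge0.395k|A|$, so $|A|\ge k^3/100$. Charge $\frac k{10}|A|^{-1/5}$ to each vertex of $A$. Each time a vertex is charged, the size of its part is at least halved, so its total charge is $O(k^{2/5})$. Thus $e_0[X]\le(0.495k+O(k^{2/5}))|X|$, a contradiction.
\end{proof}

Next we choose a sparse set of vertices that is well represented in every set with few outgoing edges. We approximate such a set by a small random subset, and apply the Local Lemma to all connected subsets at once, as Bilu and Linial do in \cite{BL06}.

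\begin{lemma}\label{lem:sample}
There is a set $Z_0\subseteq V(G_0)$ such that
\begin{enumerate}[label=(Z\arabic*)]
\item every vertex has at most $1.01\tau k$ neighbors in $Z_0$;
\item for every set $X$ with $2e_0[X]\ge0.989k|X|$, at least $0.8\tau|X|$ vertices of $Z_0$ have at least $0.85k$ neighbors in $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $q=k^{-4/5}$. For a vertex set $J$, let $T(J)$ be the set of vertices with at least $0.875qk$ neighbors in $J$. Call a nonempty set \emph{linked} if it is connected in the square of $G_0$. Put each vertex in $Z_0$ independently with probability $\tau$. For linked $J$, let $B_J$ be the event that the inequality
\begin{equation}\label{eq:finger}
|Z_0\cap T(J)|\ge0.99\tau|T(J)|-|J|\log^2k
\end{equation}
fails, or that $J=\{v\}$ and (Z1) fails at $v$. Inequality \eqref{eq:finger} can fail only if $\tau|T(J)|\ge|J|\log^2k$. So Chernoff's inequality gives $\Pr(B_J)\le k^{-20|J|}$.

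The event $B_J$ depends only on the choices made at neighbors of $J$, and each vertex lies in at most $(6k^2)^j$ linked sets of size $j$. Give $B_J$ the weight $k^{-10|J|}$. The events sharing a variable with $B_J$ then have total weight at most $|J|/k$. By the general Local Lemma, some $Z_0$ avoids all these events. Then \eqref{eq:finger} holds for every $J$, because $T(J)$ is the disjoint union of the sets $T(J')$ over the maximal linked subsets $J'$ of $J$.

Let $X$ be as in (Z2). Let $X^+$ be the set of vertices of $X$ with at least $0.9k$ neighbors in $X$. Counting degrees gives $|X^+|\ge0.88|X|$. Let $X^-$ be the set of vertices with at least one but fewer than $0.85k$ neighbors in $X$, so $|X^-|\le2k|X|$. Form $J\subseteq X$ by taking each vertex with probability $q$. A given vertex of $X^+$ misses $T(J)$, and a given vertex of $X^-$ lies in $T(J)$, with probability $\exp(-\Omega(k^{1/5}))$. Hence for some $J$,
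\[
|J|\log^2k+|X^+\setminus T(J)|+|X^-\cap T(J)|\le0.01\tau|X|.
\]
Now \eqref{eq:finger} gives $|Z_0\cap T(J)\setminus X^-|\ge0.8\tau|X|$, which proves (Z2).
\end{proof}

Fix such a set $Z_0$. For a core $H$, let $Z_H$ be the set of vertices of $Z_0$ with at least $0.85k$ neighbors in $H$. Disjoint cores have disjoint sets $Z_H$. The next lemma says that small errors on $H$ can be absorbed by choosing the boundary to be $\rho$ or $-\rho$ at each vertex of $Z_H$. Its proof adapts the energy minimization of \cite{Ja1,N26}. For the passage from isoperimetry to resistance, compare \cite{AALO}.

\begin{lemma}\label{lem:absorb}
Let $H$ be a core, and let $b$ be a function supported on $H$ with $|b|\le2D$ and $b(H)\equiv\rho|Z_H|\pmod{2\rho}$. Then there are signs $x_z\in\{\pm1\}$, $z\in Z_H$, and assignments $f',f''$ such that
\[
\partial(f'+f'')=b+\rho\sum_{z\in Z_H}x_z\mathbf 1_z .
\]
Here $f'$ is supported on $G_0[H]$ with $|f'|\le\gamma$, and $f''$ is supported on the edges between $Z_H$ and $H\setminus Z_0$ with $|f''|\le0.6$.
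\end{lemma}

\begin{proof}
For $z\in Z_H$, let $\mu_z$ be the uniform probability measure on the neighbors of $z$ in $H\setminus Z_0$. There are at least $0.849k$ of them, so (Z1) gives
\begin{equation}\label{eq:mass}
\sum_{z\in Z_H}\mu_z(v)\le1.19\tau\qquad(v\in H).
\end{equation}
Given signs $x$, define $f''(zv)=\rho x_z\mu_z(v)$ on these edges. Then $|f''|\le0.6$. It remains to choose $x$ and $f'$ so that $\partial f'$ equals
\[
\nu_x=b+\rho\sum_{z\in Z_H}x_z\mu_z .
\]
By (Z2), $|Z_H|\ge0.8\tau|H|$. Since $\rho\tau\ge k^{2/5}/2$, we get $|b(H)|<\rho|Z_H|$. Thus signs with $\nu_x(H)=0$ exist, and every such choice uses both signs.

\medskip\noindent\emph{A resistance bound.}
Let $\mathcal L$ be the Laplacian of $G_0[H]$, and put $Q(\nu)=\langle\nu,\mathcal L^{-1}\nu\rangle$ for functions $\nu$ on $H$ with sum zero. We claim that
\begin{equation}\label{eq:res}
Q(\mu_z-\mu_{z'})=O(k^{-8/5})\qquad(z,z'\in Z_H).
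\end{equation}
Let $\psi\ge0$ be supported on at most half of $H$. Applying (C2) to its level sets, and then Minkowski's inequality, gives $\sum_{vw}|\psi(v)-\psi(w)|\ge\frac k{10}\|\psi\|_{5/4}$. Apply this to $\psi^{8/3}$ and use the Cauchy--Schwarz inequality and the degree bound. We obtain
\[
\|\psi\|_{10/3}^2=O(k^{-1})\langle\psi,\mathcal L\psi\rangle .
\]
By considering positive and negative parts, this holds for every $\psi$ with median $0$. Now $Q(\nu)$ is the maximum of $\langle\nu,\psi\rangle^2/\langle\psi,\mathcal L\psi\rangle$, so H\"older's inequality gives $Q(\nu)=O(k^{-1})\|\nu\|_{10/7}^2$. As $\|\mu_z\|_{10/7}=O(k^{-3/10})$, the claim follows.

\medskip\noindent\emph{Choice of the signs.}
Minimize $Q(\nu_x-\partial h)$ over all signs $x$ with $\nu_x(H)=0$ and all assignments $h$ on $G_0[H]$ with $|h|\le\gamma/2$. At a minimum, let $\mathcal L\pi=\nu_x-\partial h$. Varying $h$ on one edge shows that
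\begin{equation}\label{eq:kkt}
h(vw)=\gamma/2\quad\text{whenever }\pi(v)>\pi(w).
\end{equation}
Put $m_z=\langle\pi,\mu_z\rangle$. If $x_z=1$ and $x_{z'}=-1$, then exchanging the two signs changes the objective by $-4\rho(m_z-m_{z'})+4\rho^2Q(\mu_z-\mu_{z'})$. By \eqref{eq:res} we therefore have $m_z-m_{z'}\le\delta$, for some $\delta=O(k^{-3/5})$. After adding a constant to $\pi$, we may assume that $x_zm_z\le\delta$ for all $z\in Z_H$.

We show that $M=\max|\pi|$ is at most $5\delta$. Suppose not. By symmetry we may assume that $M=\max\pi$. Let $X=\{v\in H:\pi(v)>M/2\}$. By \eqref{eq:kkt},
\begin{equation}\label{eq:flux}
\nu_x(X)\ge\tfrac\gamma2\,e_0(X,H\setminus X)\ge0 .
\end{equation}
By \eqref{eq:mass} we have $|\nu_x|=O(k^{2/5})$, so $e_0(X,H\setminus X)=O(k^{9/10})|X|$. Then (C1) gives $2e_0[X]\ge0.989k|X|$. By (Z2), at least $0.8\tau|X|$ vertices $z\in Z_H$ satisfy $\mu_z(X)\ge0.84$. For each of them $m_z\ge0.42M-0.16M>\delta$, and so $x_z=-1$. Using \eqref{eq:mass} again,
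\[
\nu_x(X)\le2D|X|+\rho\tau|X|\,(1.19-2\cdot0.8\cdot0.84)<0,
\]
contrary to \eqref{eq:flux}.

Finally, let $f'(vw)=h(vw)+\pi(v)-\pi(w)$ on $G_0[H]$. Then $\partial f'=\nu_x$ and $|f'|\le\gamma/2+10\delta\le\gamma$.
\end{proof}

\section{Edge connectivity and circular flow index}\label{sec:main}

Let $(G,\sigma)$ and $L$ be as in Theorem~\ref{thm:main}, and put $V=V(G)$ and $\Delta=(1+\eta)k$. Every vertex of $L$ is odd. Fix a rational $\rho$ with $\frac k2\le\rho\le\frac k2+\varepsilon_0\eta\sqrt k$. The constant $\varepsilon_0\le1$ will be chosen in Lemma~\ref{lem:cover}. It suffices to construct an assignment as in Lemma~\ref{lem:equiv} for each such $\rho$.

\subsection{Reserving capacity}

Call a subset of $V$ \emph{big} if it has at least $k^2$ vertices or is not contained in $L$. Consider the weightings $u:E(G)\to[D/k,1]$ such that
\begin{equation}\label{eq:u}
u(T,T^c)\ge\Delta\quad\text{whenever $T$ and $T^c$ are both big.}
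\end{equation}
By (i), the weighting $u\equiv1$ is one of them. Choose $u$ with minimum total weight, and put $\omega=u-D/k$. We show that $\omega$ is sparse on $L$.

\begin{lemma}\label{lem:sparse}
Every $A\subseteq L$ satisfies $\omega[A]=O\bigl(\omega(A,A^c)+D|A|\bigr)$.
\end{lemma}

\begin{proof}
Start with the single part $A$. As long as some part $P$ has a subset $S$ with $|S|\le|P|/2$ and $\omega(S,P\setminus S)<D|S|^{4/5}$, split $P$ into $S$ and $P\setminus S$. Charging as in Lemma~\ref{lem:coreexists}, the edges between the final parts have total $\omega$-weight at most $8D|A|$. For $v\in A$, let $t(v)$ be the $\omega$-weight of the edges from $v$ to vertices outside its part. Then $t(A)\le\omega(A,A^c)+16D|A|$. Define
\begin{align*}
X_0&=\{v\in A:\omega(v)\le10(t(v)+D)\},\\
X_{i+1}&=X_i\cup\{v\in A\setminus X_i:\omega(v,X_i)\ge\omega(v)/10\}.
\end{align*}
The sum of $\omega(v)$ over $X_i$ grows by a factor of at most $11$ at each step. So it is $O(\omega(A,A^c)+D|A|)$ for $i=16$. It remains to show that every edge $e$ inside a part $P$ with $\omega(e)>0$ has an end in $X_{16}$.

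By minimality, $e$ lies in a cut $(T,T^c)$ for which \eqref{eq:u} holds with equality. Name the sides so that $S=P\cap T$ has at most $|P|/2$ vertices. Then $D|S|^{4/5}\le\Delta$, so $|S|=O(k^{5/6})$. We shall prove that $S\subseteq X_{16}$.

The cut has at most $\Delta k/D=O(k^{5/3})$ edges. So if $T\subseteq L$, then $|T|\ge k^3/100$ by Observation~\ref{obs:moore}. In any case $T\setminus\{v\}$ is big for each $v\in S$, and \eqref{eq:u} gives $u(v,T\setminus\{v\})\ge u(v,T^c)$. Consequently,
\[
\omega(v,S\setminus\{v\})+t(v)+2D\ \ge\ \omega(v,P\setminus S)=\omega(v)-t(v)-\omega(v,S\setminus\{v\}).
\]
For $v\in S\setminus X_0$ this yields $\omega(v,S\setminus\{v\})\ge0.4\,\omega(v)$. Hence each $v\in S\setminus X_{i+1}$ sends weight at least $0.3\,\omega(v)\ge3D$ into $S\setminus X_i$. As $\omega\le1$, Observation~\ref{obs:moore} gives
\[
3D\,|S\setminus X_{i+1}|\le2e[S\setminus X_i]\le4|S|^{1/3}\,|S\setminus X_i| .
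\]
Thus $|S\setminus X_i|$ is multiplied by $O(k^{-1/18})$ at each step, and $S\setminus X_{16}$ is empty.
\end{proof}

\subsection{Dividing the graph}

Let $\lambda=(1-\kappa)/2$. Choose a set $F\subseteq L$, possibly empty, that maximizes
\[
\tfrac1{10}\sqrt k\,|F|-\lambda\,e(F,F^c)-5\,\omega[F],
\]
and put $Y=V\setminus F$. The random construction will be used on $F$, and Lemma~\ref{lem:steiner} on $Y$. For $X\subseteq F$, write $\omega^+(X)=\omega[X]+\omega(X,F\setminus X)$. Comparing $F$ with $F\setminus X$ and with $F\cup X$, we get
\begin{align}
5\,\omega^+(X)+\lambda\,e(X,Y)&\le\lambda\,e(X,F\setminus X)+\tfrac1{10}\sqrt k\,|X| &&(X\subseteq F),\label{eq:F1}\\
\tfrac1{10}\sqrt k\,|X|+\lambda\,e(X,F)&\le\lambda\,e(X,Y\setminus X)+5\,\omega[X]+5\,\omega(X,F) &&(X\subseteq L\cap Y).\label{eq:F2}
\end{align}

Let $G_0$ be the spanning subgraph of $G[F]$ formed by the edges with $\omega(e)\le\frac14$. It satisfies the assumptions of Section~\ref{sec:cores}. Take a maximal family $H_1,\dots,H_m$ of disjoint cores of $G_0$ and a set $Z_0$ as in Lemma~\ref{lem:sample}. Put
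\[
U=F\setminus\bigcup_iH_i,\qquad Z=\bigcup_iZ_{H_i}.
\]

\begin{lemma}\label{lem:U}
Every $X\subseteq U$ satisfies $e_0(X,F\setminus X)\ge k|X|/400$.
\end{lemma}

\begin{proof}
Write $a=e_0(X,F\setminus X)$. Since $e(X,F\setminus X)\le a+4\omega^+(X)$, inequality \eqref{eq:F1} gives $3\omega^+(X)+\lambda e(X,Y)\le\frac a2+\frac1{10}\sqrt k|X|$. Counting degrees in $G$ and using Lemma~\ref{lem:coreexists},
\[
k|X|\le2e_0[X]+a+8\omega^+(X)+e(X,Y)\le0.992k|X|+3a+\sqrt k\,|X|.\qedhere
\]
\end{proof}

Define capacities on $G$ by
\[
c(e)=\begin{cases}1,&\text{if both ends of $e$ are in $Y$,}\\ 1-\kappa,&\text{if $e$ joins $F$ and $Y$,}\\ (1-\kappa)u(e),&\text{if both ends of $e$ are in $F$.}\end{cases}
\]
Thus $c\ge(1-\kappa)u$. Let $N$ be obtained from $G$ by adding, for each $i$, a vertex $t_i$ joined to every vertex of $H_i$ by an edge of capacity $D$. Put $R=Y\cup\{t_1,\dots,t_m\}$.

\begin{lemma}\label{lem:cover}
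Let $\varepsilon_0$ be a sufficiently small absolute constant. For every $\beta:R\to\R$ whose sum is $0$ modulo $2\rho$ there is an assignment $f$ on $N$ with $|f|\le c$, with $\partial f\equiv\beta\pmod{2\rho}$ on $R$, and with $\partial f=0$ on $F$.
\end{lemma}

\begin{proof}
We apply Lemma~\ref{lem:steiner} with $R_0=V(N)\setminus L$. For $w\in L\cap Y$, put $a(w)=2\rho-k+\kappa\,e(w,F)$.

Let $A\subseteq L$, let $X=A\cap Y$, and let $K$ be the capacity of the cut of $A$ in $N$. Let $A'=A\cap\bigcup_iH_i$. The edges to the vertices $t_i$ give $D|A'|\le K$. An edge of $G_0$ leaving $A\cap U$ either leaves $A$ or ends in $A'$. So Lemma~\ref{lem:U} gives $D|A\cap U|/400\le2K+2D|A'|$. Hence $D|A\cap F|=O(K)$, and Lemma~\ref{lem:sparse} yields
\[
\omega[X]+\omega(X,F)\le\omega[A]+\omega(A,V\setminus A)=O(K+D|X|).
\]
Also $e(X,Y\setminus X)\le K$. Substituting in \eqref{eq:F2}, and using $D=o(\sqrt k)$, we find
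\begin{equation}\label{eq:supply}
\sqrt k\,|X|+e(X,F)=O(K).
\end{equation}
These bounds show that $K>0$ for nonempty $A$, so $R_0\ne\emptyset$. They also give $a(X)=O(\varepsilon_0\eta+\kappa)K$. Since $\kappa\le k^{-1/15}\eta$, we can choose $\varepsilon_0$ so that $a(X)\le\frac\eta2K$ for all $A$.

By the max-flow min-cut theorem, with $R_0$ as the source, there is an assignment $\varphi$ with $|\varphi|\le\frac\eta2c$, with $\partial\varphi=-a$ on $L\cap Y$, and with $\partial\varphi=0$ on $F$. Cancel its directed cycles. Condition (a) holds because $c(w)\ge k-\kappa\,e(w,F)$.

For (b) and (c), let $(S,S^c)$ be a cut of $N$ with $c'(S,S^c)<2\rho$. A side that contains $t_i$ contains all but $O(k/D)$ vertices of $H_i$. So any side that meets $R_0$ has a big intersection with $V$. The two sides cannot both have big intersections with $V$, for then \eqref{eq:u} would give
\[
c'(S,S^c)\ge(1-\tfrac\eta2)(1-\kappa)(1+\eta)k\ge(1+\tfrac\eta4)k\ge2\rho .
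\]
This proves (b).

Now let $S\subseteq L$ and $w\in S$. By the above, $|S|<k^2$. By Observation~\ref{obs:moore}, at least $k|S|/2$ edges of $G$ leave $S$. Every edge has $c'(e)\ge D/(2k)$, so $|S|=O(k^{2/3})$. Therefore $e[S]=O(k^{2/9})(|S|-1)$, and
\[
c'(S,S^c)\ge c'(w)+\tfrac D2(|S|-1)-2e[S]\ge c'(w).
\]
This proves (c).
\end{proof}

\subsection{An approximate flow}

Let $F'=F\setminus Z$ and $G'=G_0[F']$. We now use the capacity that has not been reserved. The random signs below are a Gaussian form of a known construction of large cuts in triangle-free graphs \cite{S92,HRSS,CKL}.

\begin{lemma}\label{lem:local}
There are signs $x_v\in\{\pm1\}$, $v\in F'$, and an assignment $f$ on $G$ such that
\[
|\partial f(v)-\rho x_v|\le3k^{0.3}\qquad(v\in F').
\]
Moreover, $|f(e)|\le1-c(e)-2\gamma$ on the edges of $G'$, $|f(e)|\le\kappa$ on the edges between $F'$ and $Y$, and $f=0$ elsewhere.
\end{lemma}

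\begin{proof}
\emph{Shares.} We first choose numbers $s(v,e)\ge0$, for $v\in F'$ and edges $e$ at $v$, such that $\sum_es(v,e)=\rho$ for each $v$ and the following hold.
\begin{itemize}
\item On an edge $e$ of $G'$, each of the two shares is at most $1-c(e)-\kappa/4$, and their sum is at most $(1+60\gamma)(1-c(e)-2\gamma)$.
\item On an edge from $F'$ to $Y$ the share is at most $\kappa$. All other shares are $0$.
\end{itemize}
By the max-flow min-cut theorem, it suffices to show that each $X\subseteq F'$ can be given shares of total $\rho|X|$.

Inside $F$ we have $c(e)\le\omega(e)+\gamma$. So an edge inside $X$ can give at least $1+56\gamma-5\omega(e)$, and an edge from $X$ to $F'\setminus X$ at least $1-\kappa/4-\gamma-5\omega(e)$. For edges outside $G_0$ both expressions are negative. By (Z1), at most $2\tau k|X|$ edges of $G_0$ join $X$ to $Z$. Since $2e[X]\ge k|X|-e(X,F\setminus X)-e(X,Y)$ and $\gamma=o(\kappa)$, the total available is at least
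\[
\bigl(\tfrac k2+28\gamma k-2\tau k\bigr)|X|+\lambda\,e(X,F\setminus X)-\lambda\,e(X,Y)-5\,\omega^+(X).
\]
By \eqref{eq:F1} this is at least $(\frac k2+0.17\sqrt k)|X|\ge\rho|X|$. So the shares exist. In particular, the degree $d'(v)$ of each vertex of $G'$ is at least $k/4$. In the rest of the proof, $v\sim w$ denotes adjacency in $G'$.

\medskip\noindent\emph{Random signs.}
Let $\xi_v$, $v\in F'$, be independent standard Gaussian variables, and let
\[
x_v=\operatorname{sign}\Bigl(\xi_v-k^{-1/2}\sum_{w\sim v}\xi_w\Bigr).
\]
The variables in parentheses have variances in $[1,2.001]$, and those of adjacent vertices have covariance $-2/\sqrt k$. The signs of two Gaussian variables with correlation $t$ have correlation $\frac2\pi\arcsin t$. So for $v\sim w$ we have $\E\,x_vx_w=-\theta_{vw}$, where $60\gamma\le\theta_{vw}\le2/\sqrt k$.

For an edge $e=vw$ of $G'$, define $\alpha_{vw}$ and $\alpha_{wv}$ by
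\[
\alpha_{vw}+\theta_{vw}\alpha_{wv}=s(v,e),\qquad\alpha_{wv}+\theta_{vw}\alpha_{vw}=s(w,e).
\]
These numbers are at most $2$ in absolute value. Put $g(vw)=\alpha_{vw}x_v-\alpha_{wv}x_w$. On an edge $e=vy$ from $F'$ to $Y$, put $g(vy)=s(v,e)x_v$. For $e=vw$ in $G'$ we have
\begin{equation}\label{eq:g}
|g(e)|=\begin{cases}\dfrac{s(v,e)+s(w,e)}{1+\theta_{vw}}\le1-c(e)-2\gamma,&\text{if }x_v\ne x_w,\\[3mm]
\dfrac{|s(v,e)-s(w,e)|}{1-\theta_{vw}}\le1-c(e)-\dfrac\kappa5,&\text{if }x_v=x_w.\end{cases}
\end{equation}
The error at $v\in F'$ is
\[
r_v=\partial g(v)-\rho x_v=-\sum_{w\sim v}\alpha_{wv}(x_w+\theta_{vw}x_v),
\]
and it satisfies $\E\,r_v=\E\,x_vr_v=0$. We claim that, with positive probability, every $w\in F'$ satisfies
\begin{align}
|r_w|\le k^{0.55}\quad&\text{and}\quad\Bigl|\sum_{v\sim w}x_v\Bigr|\le k^{0.55},\label{eq:A}\\
\Bigl|\sum_{v\sim w}\frac{r_v}{d'(v)}\Bigr|\le k^{0.3}\quad&\text{and}\quad\Bigl|\sum_{v\sim w}\frac{x_vr_v}{d'(v)}\Bigr|\le k^{0.3}.\label{eq:B}
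\end{align}
These conditions involve only the variables within distance $3$ of $w$. By the Local Lemma it suffices to show that, for each $w$, they fail with probability $\exp(-\Omega(k^{0.02}))$. We may therefore condition on a value of $\xi_w$ with $|\xi_w|\le k^{0.01}$.

By the girth assumption, the signs $x_v$ with $v\sim w$ are now independent, and their means are $O(|\xi_w|/\sqrt k)$. Hoeffding's inequality gives \eqref{eq:A} with the required probability.

For \eqref{eq:B}, write $r_v=r_v'-\alpha_{wv}x_w$, where
\[
r_v'=a_vx_v-W_v,\qquad W_v=\sum_{y\sim v,\ y\ne w}\alpha_{yv}x_y,
\]
and $a_v=O(\sqrt k)$ is a constant. The terms $\alpha_{wv}x_w$ contribute $O(1)$ to each sum in \eqref{eq:B}. Since the girth is at least $7$, the pairs $(x_v,W_v)$ with $v\sim w$ are conditionally independent, and $W_v$ does not depend on $\xi_w$. The argument of the preceding paragraph, applied at $v$, shows that $\E\,W_v^2=O(k)$ and that $|W_v|\le k^{0.55}$ except with probability $\exp(-\Omega(k^{0.02}))$.

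The unconditional means of $r_v'$ and $x_vr_v'=a_v-x_vW_v$ are $O(1)$. Replacing $\xi_w$ by a fresh Gaussian variable changes $x_v$ with probability $O(k^{-0.49})$. By the Cauchy--Schwarz inequality, the conditional means are therefore $O(k^{0.26})$. So, after replacing $r_v$ by $r_v'$, each sum in \eqref{eq:B} has conditional mean $O(k^{0.26})$. Truncating $W_v$ at $\pm k^{0.55}$ changes this mean by $o(1)$ and leaves $O(k)$ independent terms of size $O(k^{-0.45})$. Hoeffding's inequality now proves the claim.

\medskip\noindent\emph{Spreading the errors.}
Fix an outcome satisfying \eqref{eq:A} and \eqref{eq:B}. Let $f$ agree with $g$ outside $G'$, and for $v\sim w$ put
\[
f(wv)=g(wv)-(1+x_wx_v)\Bigl(\frac{r_w}{d'(w)}-\frac{r_v}{d'(v)}\Bigr).
\]
The change is $0$ if $x_v\ne x_w$, and is $O(k^{-0.45})=o(\kappa)$ otherwise. So \eqref{eq:g} gives the required bounds on $f$. Finally,
\[
\partial f(w)-\rho x_w=-\frac{x_wr_w}{d'(w)}\sum_{v\sim w}x_v+\sum_{v\sim w}\frac{r_v}{d'(v)}+x_w\sum_{v\sim w}\frac{x_vr_v}{d'(v)},
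\]
which is at most $4k^{0.1}+2k^{0.3}\le3k^{0.3}$ in absolute value.
\end{proof}

\subsection{Completing the flow}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $x$ and $f_1$ be given by Lemma~\ref{lem:local}. Define $b_0$ to be $\rho x_v$ on $F'$, zero on $Z$, and $\rho\,d^+(v)$ on $Y$. The sum of all positive degrees is even and every vertex of $F$ is odd, so
\begin{equation}\label{eq:parity}
b_0(V)\equiv\rho|Z|\pmod{2\rho}.
\end{equation}
On $F$ we have $|b_0-\partial f_1|\le3k^{0.3}$.

First we move the errors on $U$ into the cores. By Lemma~\ref{lem:U} and the max-flow min-cut theorem, there is an assignment $f_2$ on $G_0$ with $|f_2|\le1200k^{-0.7}\le\gamma$ such that $b_1=b_0-\partial(f_1+f_2)$ vanishes on $U$. On the cores, $|b_1|=O(k^{0.3})\le D$.

Next we correct the boundary on $Y$ and the total on each core. Put $\beta=b_1$ on $Y$ and $\beta(t_i)=b_1(H_i)-\rho|Z_{H_i}|$. By \eqref{eq:parity}, the sum of $\beta$ is $0$ modulo $2\rho$. Let $f_3$ be the restriction to $G$ of the assignment given by Lemma~\ref{lem:cover}, and put $b_2=b_1-\partial f_3$. Then $b_2\equiv0\pmod{2\rho}$ on $Y$ and $b_2=0$ on $U$. At a vertex of $H_i$, the value of $\partial f_3$ is the flow received from $t_i$. Hence $|b_2|\le2D$ on $H_i$ and $b_2(H_i)\equiv\rho|Z_{H_i}|\pmod{2\rho}$.

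Finally, apply Lemma~\ref{lem:absorb} to the restriction of $b_2$ to each core. Let $f_4$ be the sum of all the resulting assignments, and let $f=f_1+f_2+f_3+f_4$. Then $\partial f=\pm\rho$ on $F$ and $\partial f\equiv b_0\pmod{2\rho}$ on $Y$. Thus $\partial f(v)\equiv\rho\,d^+(v)\pmod{2\rho}$ for every $v$. It remains to bound $|f(e)|$.
\begin{itemize}
\item On an edge of $G'$, it is at most $(1-c(e)-2\gamma)+\gamma+c(e)+\gamma=1$.
\item On an edge of $G_0$ meeting $Z$, it is at most $\gamma+c(e)+\gamma+0.6<1$, since $c(e)\le\frac14+\gamma$.
\item On an edge between $F$ and $Y$, it is at most $\kappa+(1-\kappa)=1$.
\item On any other edge, it is at most $c(e)\le1$.
\end{itemize}
Lemma~\ref{lem:equiv} completes the proof.
\end{proof}

\section{Application to modulo orientations}\label{sec:app}

Corollary~\ref{cor:jaeger} is the case of Theorem~\ref{thm:main} with all edges positive, $k=4p$ and $\eta=k^{-1/3}$. Indeed, $(1+\eta)k\le4p+3p^{2/3}$, and $\rho=2p+\varepsilon_0k^{1/6}$ exceeds $2p+1$ for large $p$.

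For even $\ell$, a signed Eulerian graph admits a modulo $\ell$-orientation, as defined in \cite{LNWZ}, exactly when it admits a circular $\frac{2\ell}{\ell-1}$-flow \cite[Lemma~4.5]{LNWZ}. Taking $k=2\ell-2$ we get the following counterpart.

\begin{corollary}
Let $\ell$ be even and sufficiently large, and let $(G,\sigma)$ be a $(2\ell-2)$-edge-connected signed Eulerian graph of girth at least $7$. If every cut with fewer than $2\ell+2\ell^{2/3}$ edges isolates an odd vertex, then $(G,\sigma)$ admits a modulo $\ell$-orientation.
\end{corollary}

In a vertex-transitive graph the condition on cuts holds automatically, by a standard argument with atoms.

\begin{corollary}\label{cor:vt}
For sufficiently large $p$, every vertex-transitive graph of valency at least $4p$ and girth at least $7$ admits a modulo $(2p+1)$-orientation.
\end{corollary}

\begin{proof}
We may assume that the graph is connected and that its valency $k$ is odd. By Theorem~\ref{thm:main} with $\eta=10^{-3}$, it suffices to show that every nontrivial cut has at least $3k/2$ edges. Suppose not, and let $A$ be a smallest side of a minimum nontrivial cut. Then $|A|\ge3$.

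Let $A'\ne A$ be an image of $A$ under an automorphism. If $|A\cap A'|\ge2$, then submodularity shows that $A\cap A'$ is a smaller such side. If $|A\cap A'|=1$, then posimodularity shows the same for $A\setminus A'$. So $A'$ is disjoint from $A$. It follows that all vertices of $A$ have the same number $j\ge1$ of neighbors outside $A$. As there are no triangles, $|A|\ge2(k-j)$. Thus the cut has $j|A|\ge2k-2$ edges, a contradiction.
\end{proof}

The following examples show how far the theorem could be improved.

\medskip\noindent\emph{The bound on nontrivial cuts.}
Take a $(4p+1)$-edge-connected graph with no modulo $(2p+1)$-orientation \cite{HLWZ18}. Replace each vertex by a graph of large edge-connectivity and girth at least $7$, attaching the old edges at vertices far apart. The new graph is $(4p+1)$-edge-connected and has girth at least $7$. It has no modulo $(2p+1)$-orientation, since contraction preserves such orientations. So Corollary~\ref{cor:jaeger} fails with $4p+1$ in place of $4p+3p^{2/3}$.

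\medskip\noindent\emph{Short cycles.}
The graph $K_{4p}$ satisfies (i) with $k=4p-1$ and $\eta=10^{-3}$, but it has no modulo $(2p+1)$-orientation \cite{J88}. So (ii) cannot be omitted from Theorem~\ref{thm:main}.

\medskip\noindent\emph{The order of the gain.}
Let $k$ be odd. A large random $k$-regular graph has girth at least $7$ with probability bounded away from zero \cite{B80}. With high probability its nontrivial eigenvalues are at most $2\sqrt k$ in absolute value \cite{F08}. A graph with both properties satisfies (i) and (ii). If it has $n$ vertices, then each of its cuts has at most $(k+2\sqrt k)n/4$ edges.

Suppose that it has a circular $\frac{2\rho}{\rho-1}$-flow with $\rho\ge k/2$. Reversing the proof of Lemma~\ref{lem:equiv} gives an assignment with $|f|\le1$ and $\partial f=\pm\rho$. The $n/2$ vertices with boundary $\rho$ define a cut with at least $\rho n/2$ edges. Hence $\rho\le\frac k2+\sqrt k$.

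\section{Conclusion and Questions}

Table~\ref{tab} lists the values of $\rho$ for which $\Phi_c\le\frac{2\rho}{\rho-1}$ is guaranteed in a $k$-edge-connected signed graph, for large $k$. In its last row, the largest circular flow index is $2+\frac4k-\Theta(k^{-3/2})$ when $k$ is odd, by the last example above.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.3}
\caption{Edge connectivity and circular flow index.}\label{tab}
\begin{tabular}{|l|l|l|}
\hline
Further assumptions & Value of $\rho$ & Reference\\ \hline
none & $k/3-O(1)$ & \cite{LNWZ}\\ \hline
none & $k/2$ & \cite{Ja1,N26}\\ \hline
(i) and (ii), threshold $k+k^{2/3}$ & $k/2+\Omega(k^{1/6})$ & Theorem~\ref{thm:main}\\ \hline
(i) and (ii), threshold $1.001k$ & $k/2+\Omega(k^{1/2})$ & Theorem~\ref{thm:main}\\ \hline
\end{tabular}
\end{table}

Our proof uses the surplus in the nontrivial cuts to pay for the division of the graph into $F$ and $Y$. It is natural to ask whether any surplus over the bound in \eqref{eq:tree} is needed.

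\begin{problem}
Does every $(4p+1)$-regular triangle-free simple graph whose nontrivial cuts have at least $4p+2$ edges admit a modulo $(2p+1)$-orientation?
\end{problem}

For $p=1$ this is a case of Tutte's $3$-flow conjecture. We also needed the vertices of small degree to be odd, because Lemma~\ref{lem:absorb} relies on the choice between the boundaries $\rho$ and $-\rho$.

\begin{problem}
Does Theorem~\ref{thm:main} remain true if the word ``odd'' is deleted from (i)?
\end{problem}

\end{document}
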